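# Which Formulas Are Magic? Inference Without a Known Assignment Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Formula instrument methods assume that the distribution of the underlying shocks is known, and their estimates can be very sensitive to that assumption. We determine how much of this sensitivity is unavoidable. Suppose that the shock distribution is known only up to a likelihood ratio of $\kappa$. For every formula and every baseline distribution, the minimax length of a confidence set is governed by $\sqrt{\log\kappa}$ divided by the size of the smallest ellipsoid that captures the formula with probability $1/\kappa$. Our upper and lower bounds agree up to a doubly logarithmic power of $\kappa$ in general, and up to constants for a broad class of formulas. When $\log\kappa$ is proportional to the number of shocks, no procedure is consistent for shift-share formulas. Some nonlinear formulas, however, need no model of the shocks at all. The effect of a dyadic treatment can be estimated at the optimal rate assuming only that the shocks are hard to guess, even though every linear instrumental variable estimator is inconsistent.

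## 1 Introduction

Borusyak and Hull (2023, 2026) estimate the effects of treatments that are computed from a vector of shocks by a known formula. Their recentered instrumental variable (IV) estimator requires the distribution of the shocks. Sheng and Torgovitsky (2026) compute how far the estimate moves when this distribution is perturbed, and find that it moves a long way in two leading applications. Their finding concerns one estimator. It leaves open whether a different procedure could learn the effect without knowing the assignment process.

In this paper, we answer that question for arbitrary formulas. We use the joint sensitivity set of Sheng and Torgovitsky, in which each shock probability is within a factor $\kappa$ of a baseline. We restrict the errors only through a bound $\sigma$ on their Euclidean norm. Theorem 1 shows that the shortest confidence set any procedure can deliver has length of roughly

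$$
\frac{\sigma\sqrt{\log\kappa}}{\nu},
$$

where $\nu$ is the size of the smallest ellipsoid that contains the treatment vector with baseline probability about $1/\kappa$. The ratio $(\nu/\sigma)^2$ acts as the number of directions in which the treatment varies. Informative inference requires this number to be large compared with $\log\kappa$. Theorem 2 gives a convex M-estimator that attains the rate under a stability condition.

The criterion separates familiar formulas. Misspecifying each of $K$ shock probabilities by a fixed factor makes $\log\kappa$ proportional to $K$. A shift-share formula varies in at most $K$ directions, so at this scale its sensitivity cannot be repaired. Nonlinear formulas can vary in many more than $K$ directions. For a large class of them the minimax rate with $N$ units is $\sqrt{K/N}$, so misspecification is harmless when units greatly outnumber shocks.

The leading example is a treatment that applies to a pair of countries when both have adopted a policy. We give an explicit confidence set for this case that uses no baseline distribution. It has the optimal width $K^{-1/2}$ provided only that every shock realization is exponentially unlikely. We also show that no instrument achieves this. The magic lies in the formula, and using it requires an estimator that is nonlinear in the outcomes.

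The closest earlier work is Borusyak, Hull and Munro (2026). They take the assignment process to be known and minimize a worst-case approximate variance over recentered IV estimators. For unrestricted error correlations, their solution whitens the treatment, and its precision depends on the trace of the square root of the treatment's covariance matrix. Our $\nu$ is a trimmed relative of that quantity. Our results allow an unknown assignment process, cover all procedures, and hold in finite samples. Kandiros, Harshaw and Sävje (2026) develop design-based minimax theory for network experiments in which the researcher chooses the design. Gao and Xu (2026) accommodate unknown shock means in shift-share designs when those means align with a low-rank component of the shares.

Our analysis also relates to sensitivity analysis for randomization inference (Rosenbaum, 2002), and to work on dyadic and panel regressions with latent heterogeneity, such as Moon and Weidner (2018), Auerbach (2022), and Zeleneev (2026). The latter papers obtain identification from a factor or latent-type structure in the errors. We impose no such structure and rely on residual randomness in the shocks.

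Section 2 sets up the problem and defines the size of a formula. Section 3 contains the general results, Section 4 applies them, and Section 5 concludes. Proofs are in the appendices.

## 2 Formula regressions and the size of a formula

We study the linear model

$$
y=\beta x+\varepsilon,\qquad x=f(g), \tag{1}
$$

where $y,x,\varepsilon\in\mathbb R^N$ and $g=(g_1,\dots,g_K)$ is a vector of shocks. The formula $f$ is known and may depend on predetermined covariates, on which we condition. As in the market access application of Borusyak and Hull (2023), the treatment is itself the formula. The shocks have finitely many realizations, indexed by $s=1,\dots,S$, and $f_s\in\mathbb R^N$ is the treatment vector under realization $s$. The researcher observes $(y,s)$.

**Assumption 1 (Bounded Errors).** *The vector $\varepsilon$ is fixed and unknown. For a known $\sigma>0$, we have $\|\varepsilon\|\le\sigma$, $\max_s\|f_s\|\le\sigma$, and $|\beta|\le1$.*

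Here $\|\cdot\|$ is the Euclidean norm, so the usual case is $\sigma=\sqrt N$. The last two conditions fix the scale. They make $[-1,1]$ the uninformative confidence set.

**Assumption 2 (Partially Known Assignment Process).** *The realization $s$ is drawn from an unknown distribution $p$ in*

$$
\mathcal P(\kappa)\equiv\{p:\ \bar p_s/\kappa\le p_s\le\kappa\bar p_s\ \text{ for all } s\},
$$

*where $\bar p$ is a known baseline with $\bar p_s>0$ for all $s$.*

We take worst cases over all pairs $(\varepsilon,p)$, so the assignment process can be related to the errors in any way. If the shocks are independent under both $p$ and $\bar p$, and each marginal probability is within a factor $\Gamma$ of its baseline, then $p\in\mathcal P(\Gamma^K)$. Exponentially large values of $\kappa$ are therefore of practical interest.

A confidence set $\mathcal C=\mathcal C(y,s)$ is *valid* if it contains $\beta$ with probability at least $.95$ for every $(\beta,\varepsilon,p)$ allowed by Assumptions 1 and 2. Following Pratt (1961), we measure its length by its Lebesgue measure $|\mathcal C|$. The minimax length is

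$$
R(\kappa)\equiv\inf_{\mathcal C\text{ valid}}\ \sup_{\beta,\varepsilon,p}\ \mathbb E\,|\mathcal C|.
$$

An estimator that is within $r$ of $\beta$ with probability $.95$ yields a valid set of length $2r$. Lower bounds on $R(\kappa)$ therefore apply to estimators as well.

For a set $D$ of shock realizations, define

$$
\operatorname{size}(D)\equiv\inf\left\{\sqrt{\operatorname{tr}A}:\ A\succ0,\ \ f_s'A^{-1}f_s\le1\ \text{ for all } s\in D\right\}.
$$

This is the smallest root sum of squared semi-axes among centered ellipsoids that contain the corresponding treatment vectors. It is the value of a semidefinite program, and it also appears in the geometry of private data release (Nikolov, Talwar and Zhang, 2013). The *size of the formula* at level $\kappa$ is

$$
\nu(\kappa)\equiv\min\{\operatorname{size}(D):\ \bar p(D)\ge1/\kappa\}.
$$

The function $\nu$ is nonincreasing. If the vectors $f_s$ span a space of dimension $d$, then enclosing them in a $d$-dimensional ball shows that

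$$
\nu(\kappa)\le\nu(1)\le\sigma\sqrt d\le\sigma\sqrt N. \tag{2}
$$

Throughout, $c$, $C$ and $C_0$ are positive universal constants, and a ratio with a zero denominator is $+\infty$.

## 3 The cost of not knowing the assignment process

### 3.1 The minimax length

The following theorem places no restriction on the formula or the baseline.

**Theorem 1.** *Let $\kappa\ge2$ and $j\equiv\lceil\log_2\log_2\max\{16,\min(N,100\kappa)\}\rceil$. Then*

$$
c\,\min\left\{1,\frac{\sigma\sqrt{\log\kappa}}{\nu(\sqrt\kappa)}\right\}\ \le\ R(\kappa)\ \le\ C\,\min\left\{1,\frac{\sigma\sqrt{\log\kappa}}{\nu\big((100\kappa)^j\big)}\right\}. \tag{3}
$$

*In addition,*

$$
R(\kappa)\le C\,\frac{\sigma\sqrt{\log\kappa}\;\nu(1)}{\nu(100\kappa)^2}. \tag{4}
$$

*Both upper bounds are attained by valid sets that satisfy the length bound for every realization of the data.*

The two sides of (3) differ only in their constants and in the power of $\kappa$ at which $\nu$ is evaluated. That power grows doubly logarithmically, and $j\le5$ whenever $N\le2^{32}$. Bound (4) removes the gap when $\nu(100\kappa)$ is comparable to $\nu(1)$. In that case $R(\kappa)$ equals $\min\{1,\sigma\sqrt{\log\kappa}/\nu(1)\}$ up to constants.

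The lower bound uses the freedom in $\mathcal P(\kappa)$ twice. One factor of $\sqrt\kappa$ concentrates the shocks on a small ellipsoid. Gaussian errors shaped like that ellipsoid then hide shifts in $\beta$, and the other factor pays for the resulting dependence between shocks and errors. The link between such ellipsoids and shifts that noise can hide is classical in the theory of admissible translations (Skorokhod, 1970).

The analysis also gives a necessary and sufficient condition for consistency when the assignment process is known.

**Corollary 1.** *Consider a sequence of problems indexed by $n$, with $p=\bar p$. A uniformly consistent estimator of $\beta$ exists if and only if $\nu_n(\kappa)/\sigma_n\to\infty$ for every fixed $\kappa$. When this holds, there is a linear IV estimator that is uniformly consistent over $\mathcal P(\kappa)$ for every fixed $\kappa$.*

Bounded $\kappa$ thus has no bearing on consistency. Sensitivity at a fixed $\kappa$ is a finite-sample phenomenon, comparable to dividing the significance level by $\kappa$.

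### 3.2 A test based on curvature

Recentered IV asks whether the residual $y-bx$ is correlated with a function of the shocks. When $\kappa$ is large, the errors can produce such a correlation on their own. We instead ask how a convex loss $V$ behaves along the line $b\mapsto y-bx$. Our confidence sets take the form

$$
\mathcal C=\left\{b:\ \ |x'\nabla V(y-bx)|\le6\sqrt q,\quad x'\nabla^2V(y-bx)\,x\ge\tau\right\}, \tag{5}
$$

where $q$ is of order $\log\kappa$ and $\tau>0$ is a threshold. The first condition is a moment condition. The second rejects $b$ when the loss is flat in the direction of the realized treatment.

The length of (5) is controlled automatically. The slope of the loss is monotone in $b$. On $\mathcal C$ it stays within a range of $12\sqrt q$ while changing at a rate of at least $\tau$, so $|\mathcal C|\le12\sqrt q/\tau$.

The difficulty is to find a loss for which the true $\beta$ satisfies both conditions with baseline probability $1-O(1/\kappa)$, whatever $\varepsilon$ is. The next lemma provides one.

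**Lemma 1.** *Let $\mu$ be a distribution on a set $D$ of realizations, and let $q\ge2$. Suppose that $A\succ0$ satisfies $f_s'A^{-1}f_s\le1$ on $D$, and let $v^2=\operatorname{tr}A$. There is a smooth, Lipschitz, convex function $V$ with positive definite Hessian such that, for every $e\in\mathbb R^N$,*

$$
\Big(\sum_s\mu_s\,|f_s'\nabla V(e)|^q\Big)^{1/q}\le2\sqrt q, \tag{6}
$$

$$
\operatorname{tr}\big[\nabla^2V(e)^{-1}\big]\le\sigma v\left\{5+(1+\|e\|/\sigma)^2\right\}. \tag{7}
$$

Inequality (6) handles the first condition in (5). Inequality (7) says that the directions in which $V$ is flat lie in a small ellipsoid. By the definition of $\nu$, the treatment is unlikely to fall there.

The loss is essentially the convex conjugate of minus the logarithm of a Dirichlet eigenfunction. These eigenfunctions have long been used to construct least favorable priors (Bickel, 1981), and testing against the gradient of a convex potential is familiar from Serre (2018). Here the eigenvalue equation supplies the pointwise bound (7).

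### 3.3 Point estimation

The set (5) need not be an interval. If $\nu$ is stable over a wider range, then smoothing $V$ produces a point estimator with the same rate.

**Theorem 2.** *Let $\kappa\ge2$ and $\gamma\in(0,1]$, and suppose that $\nu(\kappa^{C_0/\gamma^4})\ge\gamma\,\nu(1)>0$. There is a convex function $\bar V$ such that any*

$$
\hat\beta\in\arg\min_{|b|\le1}\bar V(y-bx)
$$

*satisfies, for all $(\beta,\varepsilon,p)$ allowed by Assumptions 1 and 2,*

$$
\mathbb P\left[|\hat\beta-\beta|>\frac{C\sigma\sqrt{\log\kappa}}{\gamma^2\,\nu(1)}\right]\le\frac1{100\kappa}.
$$

By Theorem 1, this rate is optimal up to a factor that depends only on $\gamma$. Theorem 2 also applies when the formula is an instrument $z$ with first stage $x=\pi z+u$ for a fixed vector $u$. The first stage and the reduced form then both have the form (1), so one can estimate $\pi$ and $\beta\pi$ and take their ratio.

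## 4 Reevaluating familiar formulas

### 4.1 Shift-share and other low-rank formulas

Combining (2) and (3) gives an impossibility result.

**Corollary 2.** *If the treatment vectors span a space of dimension $d$, then $R(\kappa)\ge c\min\{1,\sqrt{(\log\kappa)/d}\}$ for all $\kappa\ge2$.*

A shift-share formula $x=Wg$ has $d\le K$. For any fixed $\Gamma>1$, no procedure is then consistent over $\mathcal P(\Gamma^K)$, however many units are observed.

Both formulas reanalyzed by Sheng and Torgovitsky (2026) also have $d$ of order $K$. In the Medicaid application, each coordinate of the formula depends on one binary shock, so $d\le K+1$. In the market access application, $d\le N=275$ while $K=150$. For designs with these proportions, sensitivity to the assignment process is a feature of the problem itself.

### 4.2 Formulas with more units than shocks

The conclusion changes when the formula generates many more than $K$ directions.

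**Corollary 3.** *Suppose that $g_1,\dots,g_K$ are independent under $\bar p$, that each coordinate of $f$ lies in $[-1,1]$, and that $\sigma=\sqrt N$. Suppose that each shock enters at most $\Lambda N/K$ coordinates of $f$, and that*

$$
\operatorname{tr}\big(\mathbb E_{\bar p}[xx']^{1/2}\big)\ge aN
$$

*for some $a>0$. There is a constant $c_1=c_1(a,\Lambda)>0$ such that*

$$
R(\kappa)\asymp\min\left\{1,\sqrt{\frac{\log\kappa}{N}}\right\}\qquad\text{for }2\le\kappa\le e^{c_1K},
$$

*where the implied constants depend only on $(a,\Lambda)$. The estimator in Theorem 2 attains this rate.*

Take $\kappa=e^{c_1K}$, which allows every shock probability to be wrong by a fixed factor. Within this class of formulas, $\beta$ is consistently estimable as $K\to\infty$ if and only if $N/K\to\infty$.

For an example, let the units be the edges $\{k,l\}$ of a graph on $K$ nodes whose maximum degree is at most $\Lambda N/K$. Let

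$$
x_{kl}=g_kg_l,\qquad g\in\{0,1\}^K, \tag{8}
$$

and take $\bar p$ to be uniform. For any $u\in\mathbb R^N$, the coefficient of $u'x$ on the orthonormal function $(2g_k-1)(2g_l-1)$ is $u_{kl}/4$. Hence $\mathbb E_{\bar p}[xx']\succeq I/16$, and Corollary 3 applies with $a=1/4$. At $\kappa=e^{c_1K}$, the minimax rate is the inverse square root of the average degree.

### 4.3 Dyadic treatments with no baseline

When all $N=K(K-1)/2$ pairs are observed, the baseline can be dropped and the procedure is explicit. Arrange the residuals $y_{kl}-bx_{kl}$ in a symmetric $K\times K$ matrix $E_b$ with zero diagonal. Fix $\rho>0$. Let $Q_b$ be the projection that removes the $\lfloor\rho K\rfloor$ eigenvectors of $E_b$ whose eigenvalues are largest in absolute value, with ties broken by a fixed rule. Define

$$
\mathcal C_\rho\equiv\{b\in[-1,1]:\ \|Q_bg\|^2\ge\rho K\}.
$$

This set rejects $b$ when the shocks can nearly be read off the leading eigenvectors of the residuals.

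**Proposition 1.** *Consider (8) on the complete graph, under Assumption 1 with $\sigma=\sqrt N$. For each $\eta\in(0,\log2)$ there is a $\rho>0$ with the following properties.*

*(i) For every $p$ with $\max_sp_s\le e^{-\eta K}$, the set $\mathcal C_\rho$ contains $\beta$ with probability at least $1-e^{-\eta K/2}$.*

*(ii) The diameter of $\mathcal C_\rho$ is always at most $12\rho^{-3/2}K^{-1/2}$.*

*Moreover, for large $K$, every set with $95\%$ coverage over these distributions has worst-case expected length at least $c\sqrt{(\log2-\eta)/K}$.*

The condition in (i) holds, for example, when the shocks are independent with arbitrary unknown probabilities in $[.01,.99]$. It also allows strong dependence among the shocks. Any point of $\mathcal C_\rho$ is an estimator with the optimal rate.

### 4.4 Linear instruments

One might hope to reproduce these results with a well-chosen instrument. The next proposition rules this out.

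**Proposition 2.** *Consider (8) on any graph with at least one edge, and let $\zeta\in(0,1/2]$. Let $z(g)\in\mathbb R^N$ be any function of the shocks, and let $\hat\beta_z=z(g)'y/z(g)'x$. There are errors $\varepsilon\in[-1,1]^N$, and independent shocks with probabilities in $\{(1-\zeta)/2,(1+\zeta)/2\}$, such that*

$$
\mathbb P\big[\hat\beta_z\text{ is undefined, or }|\hat\beta_z-\beta|\ge\zeta^2/2\big]\ge c.
$$

This covers every choice of recentering, weighting and linear controls, including node fixed effects. For small $\zeta$, the distributions in Proposition 2 lie in the sensitivity set of Corollary 3. On graphs with growing degree, every linear IV estimator is therefore inconsistent in a problem where consistent estimation is possible.

## 5 Conclusion

We characterized what can be learned about the effect of a formula treatment when the assignment process is uncertain. The answer compares the number of directions in which the formula varies with the logarithm of the sensitivity parameter. Low-rank formulas require real knowledge of the assignment process. Sufficiently rich formulas do not, although linear instruments can fail to exploit them.

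Several limitations remain. We do not know whether the power $j$ in Theorem 1 can be replaced by a constant. The constants in our proofs are large, and we have not given an efficient algorithm for the general loss in Lemma 1. Finally, our positive results rely on the constant-effects model (1) with a correctly specified formula. A researcher who gives up knowledge of the shock distribution is leaning more heavily on that model.

## Appendix A. Proof of Lemma 1

We use the following facts about a bounded open convex set $G\subset\mathbb R^N$. Its first Dirichlet eigenvalue is

$$
\lambda=\inf_{0\ne h\in H_0^1(G)}\frac{\|\nabla h\|_{L^2}^2}{\|h\|_{L^2}^2}.
$$

There is a smooth positive function $\psi$ on $G$ that tends to zero at the boundary and satisfies $-\Delta\psi=\lambda\psi$. This function is log-concave (Brascamp and Lieb, 1976, Section 6).

*Step 1: a domain with a small eigenvalue.* Define the seminorm

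$$
n_0(t)=\Big(\sum_s\mu_s|f_s't|^q\Big)^{1/q}.
$$

It is $v$-Lipschitz, because $\|f_s\|^2\le\lambda_{\max}(A)\le v^2$ on $D$. Let $T\sim N(0,A^{-1})$, with density $\varphi$. For $s\in D$, the variable $f_s'T$ is centered normal with variance at most one. Its $L^q$ norm is therefore at most $\sqrt{q-1}$, and Jensen's inequality gives $\mathbb E\,n_0(T)\le\sqrt{q-1}$.

Choose $\alpha>0$ small enough that the norm $n(t)=n_0(t)+\alpha\|t\|$ satisfies $\mathbb E\,n(T)\le\sqrt q$ and is $v\sqrt q$-Lipschitz. Let $G=\{t:n(t)<2\sqrt q\}$, which is bounded, open and convex. Set

$$
\chi=\big(1-n/(2\sqrt q)\big)_+,\qquad h=\chi\sqrt\varphi\in H_0^1(G).
$$

Then $\|h\|_{L^2}\ge\mathbb E\,\chi(T)\ge1/2$. Since $\nabla h=\sqrt\varphi\,(\nabla\chi-\chi At/2)$ and $\mathbb E\|AT\|^2=\operatorname{tr}A$, we also have $\|\nabla h\|_{L^2}\le v/2+v/2=v$. Hence $\lambda\le4v^2$.

*Step 2: the loss.* Let $F=-\log\psi$. This function is smooth and convex, and it tends to infinity at the boundary of $G$. The eigenvalue equation becomes

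$$
\Delta F=\lambda+\|\nabla F\|^2.
$$

Let $\Psi=F+\alpha_1\|t\|^2/2$, where $\alpha_1>0$ satisfies $\alpha_1N\le v^2$ and $\alpha_1\sup_{t\in G}\|t\|\le v$. Then $\nabla^2\Psi\succ0$ and

$$
\Delta\Psi\le5v^2+(v+\|\nabla\Psi\|)^2. \tag{9}
$$

Define

$$
V(e)=\max_{t\in G}\ \{t'e-(\sigma/v)\Psi(t)\}.
$$

The maximizer $t(e)$ exists, is unique, and solves $\nabla\Psi(t)=ve/\sigma$. By the inverse function and envelope theorems, $V$ is smooth, with

$$
\nabla V(e)=t(e),\qquad\nabla^2V(e)^{-1}=(\sigma/v)\,\nabla^2\Psi(t(e)).
$$

Since $t(e)\in G$, the function $V$ is Lipschitz and (6) holds. Substituting $\|\nabla\Psi(t(e))\|=v\|e\|/\sigma$ into (9) gives (7). ∎

## Appendix B. Proof of Theorem 1

We use two elementary observations. First, for any $v>\operatorname{size}(D)$ there is an $A\succ0$ with $\operatorname{tr}A=v^2$ and $f_s'A^{-1}f_s\le1$ on $D$. Second, if $\xi\sim N(0,\Sigma)$, then the Cauchy–Schwarz inequality applied to the likelihood ratio gives

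$$
\mathbb P[\xi+m\in U]\le\big(\mathbb P[\xi\in U]\,e^{m'\Sigma^{-1}m}\big)^{1/2} \tag{10}
$$

for every vector $m$ and Borel set $U$.

### B.1 The lower bound

We first show that if $p(B)\le.05$ for all $p\in\mathcal P(\kappa)$, then $\bar p(B)\le.1/\kappa$. There is a distribution $p^0\le\kappa\bar p$ with $p^0(B)=\min\{1,\kappa\bar p(B)\}$. Because $\kappa\ge2$, the average $(\bar p+p^0)/2$ belongs to $\mathcal P(\kappa)$. Hence $p^0(B)\le.1$, which proves the claim.

Let $\mathcal C$ be valid. Let $D$ attain $\nu(\sqrt\kappa)$, and let $\mu=\bar p(\cdot\mid D)$, so that $\mu\le\sqrt\kappa\,\bar p$. Fix $v>\operatorname{size}(D)$ and a corresponding $A$. Set

$$
\theta=\frac{\sigma}{10v},\qquad r=\min\Big\{\tfrac12,\ \theta\sqrt{(\log\kappa)/2}\Big\}.
$$

Draw $s\sim\mu$ and, independently, $\xi\sim N(0,\theta^2A)$. Markov's inequality gives $\mathbb P[\|\xi\|>\sigma/2]\le.04$.

Fix $b$ with $|b|\le r$, and let

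$$
B=\{(s,e):\ \|e\|\le\sigma,\ \ b\notin\mathcal C(bf_s+e,s)\}.
$$

For each $e$, validity and the claim above imply that $\{s:(s,e)\in B\}$ has $\mu$-probability at most $.1/\sqrt\kappa$. Thus $\mathbb P[(s,\xi)\in B]\le.1/\sqrt\kappa$. Applying (10) for each $s$, and then Jensen's inequality, gives

$$
\mathbb P[(s,\xi-bf_s)\in B]\le\big(.1\,\kappa^{-1/2}e^{b^2/\theta^2}\big)^{1/2}\le\sqrt{.1}<.32.
$$

If $\|\xi\|\le\sigma/2$ and $b\notin\mathcal C(\xi,s)$, then $(s,\xi-bf_s)\in B$. Therefore

$$
\mathbb P\big[\|\xi\|\le\sigma/2,\ \ b\in\mathcal C(\xi,s)\big]\ge.64.
$$

Integrating over $b\in[-r,r]$ shows that some $\varepsilon$ with $\|\varepsilon\|\le\sigma/2$ has $\mathbb E_\mu|\mathcal C(\varepsilon,s)|\ge1.28r$. With this $\varepsilon$, with $\beta=0$, and with $p=(\bar p+\mu)/2\in\mathcal P(\kappa)$, the expected length is at least $.64r$. Letting $v\downarrow\nu(\sqrt\kappa)$ proves the lower bound in (3).

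### B.2 Two building blocks

Let $\delta=1/(100\kappa)$ and $q=\log(1/\delta)$, so that $2\le q\le8\log\kappa$. Since $p\le\kappa\bar p$, a confidence set is valid if its noncoverage probability under $\bar p$ is at most $5\delta$ for every $(\beta,\varepsilon)$.

**Lemma 2.** *Let $D$ be nonempty and let $\mu=\bar p(\cdot\mid D)$. Suppose that every $D'\subseteq D$ with $\mu(D')\ge\delta$ has $\operatorname{size}(D')\ge\omega>0$. There is a confidence set, defined for $s\in D$, that has noncoverage probability at most $2\delta$ under $\mu$ and length at most $216\,\sigma\sqrt q\,\operatorname{size}(D)/\omega^2$.*

*Proof.* Take $V$ from Lemma 1 with $v=2\operatorname{size}(D)$, and use (5) with $\tau=\omega^2/(9\sigma v)$.

The function $h(b)=-x'\nabla V(y-bx)$ has derivative $x'\nabla^2V(y-bx)x\ge0$. Hence $\{b:|h(b)|\le6\sqrt q\}$ is an interval, over which $h'$ integrates to at most $12\sqrt q$. It follows that $|\mathcal C|\le12\sqrt q/\tau$, which is the stated bound.

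At $b=\beta$ the residual is the fixed vector $\varepsilon$. By (6) and Markov's inequality, the first condition in (5) fails with $\mu$-probability at most $3^{-q}\le\delta$. Let $H=\nabla^2V(\varepsilon)$. The second condition fails on

$$
D'=\{s\in D:\ f_s'Hf_s<\tau\}.
$$

Because $D'$ is finite, there is a $\tau'\in(0,\tau)$ with $f_s'Hf_s\le\tau'$ on $D'$. Using the matrix $\tau'H^{-1}$ and (7),

$$
\operatorname{size}(D')^2\le\tau'\operatorname{tr}H^{-1}<9\sigma v\tau=\omega^2.
$$

Therefore $\mu(D')<\delta$. ∎

The second building block is a trimmed version of the whitened instrument of Borusyak, Hull and Munro (2026). Its construction resembles that of a robust scatter matrix (Maronna, 1976).

**Lemma 3.** *For every $v>0$ there are a set $D_0$ with $\operatorname{size}(D_0)\le v$ and vectors $z_s$ such that $\sum_s\bar p_sz_sz_s'\preceq I$ and $z_s'f_s\ge v/3$ for all $s\notin D_0$.*

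*Proof.* Write $m_s=f_s'A^{-1}f_s$, and minimize

$$
\operatorname{tr}A+\frac{v^2}2\sum_s\bar p_s\frac{m_s}{1+m_s}\qquad\text{over }A\succeq\frac{v^2}{2N}I.
$$

The objective is continuous and coercive, so a minimizer $A$ exists. Comparing it with $(v^2/2N)I$ gives $\operatorname{tr}A\le v^2$. Define

$$
D_0=\{s:m_s\le1\},\qquad z_s=\frac v{\sqrt2}\,\frac{A^{-1}f_s}{1+m_s}.
$$

Then $\operatorname{size}(D_0)\le v$. The derivative of the objective in a direction $B\succeq0$ is $\operatorname{tr}B-\sum_s\bar p_sz_s'Bz_s$, and it must be nonnegative. This gives $\sum_s\bar p_sz_sz_s'\preceq I$. For $s\notin D_0$ we have $z_s'f_s=(v/\sqrt2)\,m_s/(1+m_s)\ge v/3$. ∎

### B.3 The upper bounds

Bound (4) is Lemma 2 with $D=\{1,\dots,S\}$ and $\omega=\nu(100\kappa)$.

For (3), let $\omega=\nu(\delta^{-j})$ and $M=\min\{N,1/\delta\}$. The set $[-1,1]$ is always valid, so we may assume that $\omega>\sigma$. We partition the realizations and use a different confidence set on each part.

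*Step 1: an initial set.* We find a set $D_0$ with $\operatorname{size}(D_0)\le\omega\sqrt M$. If $M=N$, take $D_0=\{1,\dots,S\}$ and use (2). Otherwise, apply Lemma 3 with $v=\omega/\sqrt\delta$. For $s\notin D_0$, report the interval with center $z_s'y/z_s'f_s$ and half-length $3\sigma/\omega$. This interval misses $\beta$ only if $|z_s'\varepsilon|>\sigma/\sqrt\delta$. By Markov's inequality, that event has baseline probability at most $\delta$.

*Step 2: regular sets.* Call $D$ *regular* if $\operatorname{size}(D)\ge\omega$ and every $D'\subseteq D$ with $\bar p(D')\ge\delta\,\bar p(D)$ satisfies

$$
\operatorname{size}(D')^2\ge\omega\operatorname{size}(D)/4.
$$

We claim that every $D_1\subseteq D_0$ with $\bar p(D_1)\ge\delta$ contains a regular set.

Suppose not. By the definition of $\omega$, every set with probability at least $\delta^j$ has size at least $\omega$. We can therefore use the failure of regularity repeatedly to construct $D_1\supseteq D_2\supseteq\dots\supseteq D_j$, with $\bar p(D_i)\ge\delta^i$, such that $a_i=\operatorname{size}(D_i)/\omega$ satisfies

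$$
a_1\le M^{1/2},\qquad a_{i+1}<\sqrt{a_i}/2.
$$

Since $j\ge2$ and $2^j\ge\log_2M$, this gives $a_j<M^{2^{-j}}/2\le1$. That contradicts $\bar p(D_j)\ge\delta^j$.

*Step 3: the confidence set.* Remove regular sets from $D_0$ one at a time until the remainder has probability less than $\delta$. Report the empty set on the remainder. On each regular set $D$, use Lemma 2 with $\omega\operatorname{size}(D)/4$ in place of $\omega^2$. The resulting length is at most $864\,\sigma\sqrt q/\omega$.

The baseline noncoverage probability is at most $\delta$ from Step 1, plus $2\delta$ from the regular sets, plus $\delta$ from the remainder. The set is therefore valid, and its length is at most $C\sigma\sqrt{\log\kappa}/\omega$. ∎

## Appendix C. Proof of Theorem 2

Let $v=2\nu(1)$, $q=2\log(100\kappa)$, and $\delta=e^{-q}$. Choose $A$ with $\operatorname{tr}A=v^2$ and $f_s'A^{-1}f_s\le1$ for all $s$, and take $V$ from Lemma 1 with $\mu=\bar p$. Define

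$$
\bar V(e)=\mathbb E\,V(e+\xi),\qquad\xi\sim N(0,\sigma^2A/v^2).
$$

Because $V$ is Lipschitz, $\nabla\bar V(e)=\mathbb E\,\nabla V(e+\xi)$. Hence $\bar V$ also satisfies (6). Set

$$
\tau=\frac{\gamma^2v}{120\sigma},\qquad r=\frac{24\sqrt q}{\tau},\qquad\kappa'=\frac{16}{\delta}\exp\Big(\frac{r^2v^2}{\sigma^2}\Big).
$$

If $r>1$, then $|\hat\beta-\beta|\le2r$ always holds and the theorem follows. Assume that $r\le1$. Since $r^2v^2/\sigma^2=2880^2q/\gamma^4$, we have $\kappa'\le\kappa^{C_0/\gamma^4}$ for a universal $C_0$. Thus $\nu(\kappa')\ge\gamma v/2$.

Let

$$
U_s=\{u:\ \|u\|\le4\sigma,\ \ f_s'\nabla^2V(u)f_s<\tau\}.
$$

Fix $u$. As in Lemma 2, inequality (7) shows that $\{s:u\in U_s\}$ has squared size less than $30\sigma v\tau=(\gamma v/2)^2$. Its baseline probability is therefore less than $1/\kappa'$. By Fubini's theorem and Markov's inequality,

$$
\mathbb P_\xi[\varepsilon+\xi\in U_s]\le\frac1{\delta\kappa'} \tag{11}
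$$

for all $s$ outside a set of baseline probability at most $\delta$.

Define $h_s(\theta)=f_s'\nabla\bar V(\varepsilon+\theta f_s)$. By (6), $|h_s(0)|\le6\sqrt q$ outside another set of baseline probability at most $\delta$.

Fix $s$ outside both exceptional sets, and let $|\theta|\le r$. Inequalities (10) and (11) give

$$
\mathbb P_\xi[\varepsilon+\theta f_s+\xi\in U_s]\le1/4.
$$

Since $\mathbb E\|\xi\|^2=\sigma^2$, we also have $\mathbb P_\xi[\|\varepsilon+\theta f_s+\xi\|>4\sigma]\le1/4$. It follows that

$$
\mathbb E_\xi\big[f_s'\nabla^2V(\varepsilon+\theta f_s+\xi)f_s\big]\ge\tau/2.
$$

Integrating over $\theta$ gives $h_s(r)\ge h_s(0)+12\sqrt q>0$, and in the same way $h_s(-r)<0$.

With $\theta=\beta-b$, the estimator minimizes the convex function $\theta\mapsto\bar V(\varepsilon+\theta f_s)$ over an interval that contains zero. The derivative of this function is $h_s$, so $|\hat\beta-\beta|\le r$. Under any $p\in\mathcal P(\kappa)$, the exceptional sets have total probability at most $2\kappa\delta\le1/(100\kappa)$. ∎

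## Appendix D. Remaining proofs

### D.1 Proof of Corollary 1

Suppose that the condition holds. Choose $\kappa_n\to\infty$ slowly enough that $\nu_n(\kappa_n)/\sigma_n\to\infty$, and apply Lemma 3 with $v_n=\nu_n(\kappa_n)/2$. Then $\bar p(D_0)<1/\kappa_n$. For every $t>0$, the estimator $\hat\beta=z_s'y/z_s'f_s$, defined arbitrarily when its denominator vanishes, satisfies

$$
\bar p\big(|\hat\beta-\beta|>t\big)\le\frac1{\kappa_n}+\frac{9\sigma_n^2}{t^2v_n^2}\to0.
$$

Under any $p\in\mathcal P(\kappa)$, this probability increases by a factor of at most $\kappa$.

Conversely, an estimator that is uniformly consistent under $\bar p$ is uniformly consistent over $\mathcal P(\kappa^2)$ for each fixed $\kappa\ge2$. Thus $R_n(\kappa^2)\to0$, and (3) gives $\nu_n(\kappa)/\sigma_n\to\infty$. Smaller values of $\kappa$ follow by monotonicity. ∎

### D.2 Proof of Corollary 3

For a function $X$ of the shocks with values in $\mathbb R^N$, let $\Phi(X)=\operatorname{tr}(\mathbb E_{\bar p}[XX']^{1/2})$. This is the nuclear norm of the matrix $\mathbf X$ with columns $\sqrt{\bar p_s}X_s$, so it satisfies the triangle inequality. For every $A\succ0$,

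$$
\Phi(X)\le\|A^{1/2}\|_F\,\|A^{-1/2}\mathbf X\|_F.
$$

Consequently $\Phi(X)\le(N\,\mathbb E\|X\|^2)^{1/2}$. Moreover, $\Phi(X)\le\operatorname{size}(D)$ whenever $X$ takes values in $\{f_s:s\in D\}$.

Let $\bar p(D)\ge e^{-\ell}$. Let $g^*$ be a point of $D$ that is closest to $g$ in Hamming distance, and let $d(g)$ be that distance. Changing one shock changes $d$ by at most one. The bounded differences inequality (McDiarmid, 1989) gives

$$
e^{-\ell}\le\mathbb P[d(g)=0]\le\exp\big(-2(\mathbb E\,d(g))^2/K\big),
$$

so $\mathbb E\,d(g)\le\sqrt{K\ell/2}$. We also have $\|f(g)-f(g^*)\|^2\le4(\Lambda N/K)\,d(g)$. Therefore

$$
aN\le\Phi(f(g^*))+\Phi\big(f(g)-f(g^*)\big)\le\operatorname{size}(D)+2N\sqrt\Lambda\,\Big(\frac{\ell}{2K}\Big)^{1/4}.
$$

Take $\ell=c_2K$ with $c_2=2(a/4)^4/\Lambda^2$. Then $\nu(e^{c_2K})\ge aN/2$, while $\nu(1)\le N$ by (2). Theorem 2 applies with $\gamma=a/2$ whenever $\kappa\le e^{c_1K}$, where $c_1=c_2\gamma^4/C_0$. This gives the upper bound. The lower bound is Corollary 2 with $d\le N$. ∎

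### D.3 Proof of Proposition 1

*Coverage.* Let $m=\lfloor\rho K\rfloor$, with $\rho\le1/32$. The matrix $E_\beta$ depends only on $\varepsilon$, so $Q_\beta$ is fixed. We count the vectors $g\in\{0,1\}^K$ with $\|Q_\beta g\|^2<\rho K$.

The ball of radius $\sqrt K$ in the $m$-dimensional kernel of $Q_\beta$ has a $\sqrt{\rho K}$-net with at most $(3/\sqrt\rho)^{\rho K}$ points. Each $g$ being counted is within $2\sqrt{\rho K}$ of a net point. Two binary vectors that are this close to the same net point differ in at most $16\rho K$ coordinates. Writing $H$ for the binary entropy in nats, the count is at most

$$
\exp\big(K[\rho\log(3/\sqrt\rho)+H(16\rho)]\big).
$$

For small enough $\rho$, this is at most $e^{\eta K/2}$. Multiplying by $\max_sp_s$ proves (i).

*Diameter.* If $\rho K<2$, the bound in (ii) exceeds two and there is nothing to prove. Otherwise, note that $\|E_b\|_F=\sqrt2\,\|y-bx\|\le3K$ for $|b|\le1$. Hence

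$$
\|Q_bE_b\|_{\mathrm{op}}\le\frac{\|E_b\|_F}{\sqrt{m+1}}\le3\sqrt{K/\rho}.
$$

Let $X=gg'-\operatorname{diag}(g)$, and let $b_1,b_2\in\mathcal C_\rho$. Then

$$
(b_2-b_1)\,Q_{b_1}XQ_{b_2}=Q_{b_1}E_{b_1}Q_{b_2}-Q_{b_1}E_{b_2}Q_{b_2}.
$$

The right-hand side has operator norm at most $6\sqrt{K/\rho}$. On the left,

$$
\|Q_{b_1}XQ_{b_2}\|_{\mathrm{op}}\ge\|Q_{b_1}g\|\,\|Q_{b_2}g\|-1\ge\rho K/2.
$$

Dividing proves (ii).

*Optimality.* The class in (i) contains $\mathcal P(\kappa)$ for the uniform baseline and $\kappa=2^Ke^{-\eta K}$. Corollary 2 with $d\le N\le K^2$ gives the last claim. ∎

### D.4 Proof of Proposition 2

Draw independent uniform signs $\xi_1,\dots,\xi_K$. Given $\xi$, let the shocks be independent with $\mathbb P[g_k=1\mid\xi]=(1+\zeta\xi_k)/2$, and set

$$
\varepsilon_{kl}=\frac{(\xi_k+\zeta)(\xi_l+\zeta)}4\in[-1,1].
$$

Given $g$, the signs are independent. Each takes both values with probability at least $1/4$, and $\mathbb E[\xi_k+\zeta\mid g]=2\zeta g_k$. It follows that $\mathbb E[\varepsilon\mid g]=\zeta^2x$.

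Fix $g$ with $z(g)'x\ne0$. The estimation error $h=z(g)'\varepsilon/z(g)'x$ is a polynomial of degree at most two in $\xi$, and $\mathbb E[h\mid g]=\zeta^2$. Thus $\mathbb E[h^2\mid g]\ge\zeta^4$.

For a polynomial of degree at most two in independent variables whose atoms have probability at least $1/4$, hypercontractivity bounds the fourth moment by a universal constant times the squared second moment (O'Donnell, 2014, Chapter 10). The Paley–Zygmund inequality applied to $h^2$ therefore gives

$$
\mathbb P\big[|h|\ge\zeta^2/2\ \big|\ g\big]\ge c.
$$

When $z(g)'x=0$, the estimator is undefined. The event in the proposition thus has probability at least $c$ on average over $\xi$, and hence for some fixed value of $\xi$. ∎
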